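# A $B_{1g}$ Bound State at Arbitrary Coupling in the Spin-Fermion Model of Superconducting Cuprates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $B_{1g}$ Raman response of the antinodal spin-fermion model in a conserving approximation, in which one retarded spin propagator generates the self-energy, the pairing and the final state interaction. We show that the superconductor has a $B_{1g}$ bound state at any coupling strength. Its frequency obeys $1.31\Delta<\Omega_{res}<2\Delta$, where $\Delta$ is the gap edge, whatever the spectrum of spin fluctuations. For relaxational spin fluctuations, and for a sufficiently stiff spin resonance, we prove that this state is a pole of the Raman response. We also show that in the quantum-critical normal state the same vertex corrections preserve the $\sqrt\Omega$ law but multiply its amplitude by a factor between $0.500$ and $0.504$.

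*Keywords: cuprates, Raman response, Eliashberg theory, collective modes.*

Raman scattering in $B_{1g}$ geometry measures the response of a cuprate to a field that has opposite signs near $(\pi,0)$ and $(0,\pi)$ [1]. In overdoped Bi-2212 the spectrum below $T_c$ peaks at twice the antinodal gap. At lower doping the peak stays near 75 meV, below twice the gap seen in tunneling, and the normal state shows a continuum growing as $\sqrt\Omega$ [2,3]. Chubukov, Morr and Blumberg [3] attributed the continuum to the self-energy from spin fluctuations, and the shift of the peak to the final state interaction. They replaced this interaction by a fitted constant $\Gamma_d$, omitted the diagram that mixes the particle-hole and particle-particle channels, and obtained a pseudo-resonance below $2\Delta$ from a geometric series.

Chubukov, Devereaux and Klein [4] later argued that the resonance distinguishes spin fluctuations from phonons. They also evaluated the vertex correction for a Landau-damped interaction, again within a geometric series. Chubukov and Norman [5] found that the peak frequency scales as $|\Gamma_d|^{-1/2}$ at large $|\Gamma_d|$, so that it can be arbitrarily low. For instantaneous interactions, excitons in both channels and the effects of channel mixing are well understood [6–8]. The mixing matters: a static interband pair interaction alone does not pull the analogous mode of a two-band superconductor below $2\Delta$ [9].

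Numerical studies with retarded vertices found that vertex corrections *reduce* the $B_{1g}$ response [10,11], in apparent conflict with Ref. [3]. In the normal state analysis of Ref. [12] these corrections were dropped as nonsingular. Recently Dzero and Yuzbashyan [13] solved the linearized Eliashberg equations numerically for a different excitation, the amplitude mode of a phonon superconductor, and found it weakly bound at intermediate coupling. To our knowledge it has not been established whether the $B_{1g}$ state exists when retardation, mass renormalization and channel mixing are all large, or how low it can lie.

This Letter answers both questions for the complete conserving ladder in the antinodal model of Ref. [3]. We obtain three results.

(i) At every coupling and for every spin spectrum, the $B_{1g}$ Bethe–Salpeter equation has a bound state with $1.31\Delta<\Omega_{res}<2\Delta$. The Raman response has no pole below $1.31\Delta$.

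(ii) This state is a pole of the Raman response at every coupling if the spin fluctuations are relaxational. The same holds for a gapped spin resonance under an explicit condition.

(iii) Vertex corrections halve the amplitude of the $\sqrt\Omega$ continuum, to within one percent.

We begin with the model. We keep the two antinodal regions $X$ and $Y$, with a uniform gap and a flat, wide band in each, and let spin fluctuations scatter fermions from one region to the other. The temperature is zero. Let $\lambda(\nu)$ be the spin propagator at Matsubara frequency $\nu$, integrated along the Fermi surface and multiplied by the coupling. By its spectral representation it is a positive superposition of Lorentzians centered at $\nu=0$. Hence both $\lambda(\nu)$ and its Fourier transform $\hat\lambda(t)$ are positive. We assume only that $\lambda(0)$ is finite and that $\lambda(\nu)$ decays as some power of $\nu$. The normal state self-energy of Ref. [3] corresponds to

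$$\lambda(\nu)=\bar g^2\,(1+|\nu|/\omega_{sf})^{-1/2}.\tag{1}$$

We write $\lambda*f$ for the convolution, $\lambda$ for the corresponding operator, and $\langle f,g\rangle=\int fg\,d\omega$.

The Nambu propagators are $G^{-1}_{X,Y}=i\tilde\omega-\epsilon\tau_3\mp\Phi\tau_1$, and the self-energies are $\Sigma_{X,Y}=(2\pi)^{-1}\lambda*\int d\epsilon\,G_{Y,X}$. The Eliashberg equations then read

$$w_\pm\equiv\tilde\omega\pm i\Phi\equiv De^{\pm i\theta}=\omega+\tfrac12\,\lambda*e^{\pm i\theta},\tag{2}$$

with $\tilde\omega$ odd and $\Phi$ even in $\omega$. In the superconducting state we consider the ordinary gapped solution, whose existence we take as given. Continued to complex Matsubara frequency $z$, it has three defining properties.

(a) $\Phi(\omega)>0$ for real $\omega$.

(b) The self-energy is causal: for $\mathrm{Re}\,z>0$ the functions $w_\pm$ are analytic and $\mathrm{Re}\,w_\pm\ge\mathrm{Re}\,z$.

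(c) The functions $w_\pm$ continue without zeros through the segment $z=iy$, $|y|<\Delta$. As $z\to i\Delta$, $w_-$ vanishes linearly and $w_+$ has a finite nonzero limit. This is the usual square-root edge of the density of states, and it defines $\Delta$.

Nothing else about the solution will be used.

Now apply a field $U\tau_3$ to $X$ and $-U\tau_3$ to $Y$, at Matsubara frequency $\Omega_m$. The spin polarization operator is symmetric under the interchange of $X$ and $Y$, while the field is odd. Thus $\lambda$ does not change to first order. The Aslamazov–Larkin diagrams cancel, and $\lambda$ may include the feedback from superconductivity. Coulomb screening is absent for the same reason. The conserving response is obtained by linearizing the self-energy, with $\delta G_Y=-\tau_3\,\delta G_X\tau_3$.

Write the full vertex in $X$ as $h\tau_3$, with $h=h_0-ih_1\tau_1$. Here $h_0$ is the particle-hole vertex, and $h_1$ is the induced $s$-wave pair vertex responsible for the mixed diagram. We have $G_X=\tau_3(iDn-\epsilon)^{-1}$, where $n=\tau_3e^{-i\theta\tau_1}$ and $n^2=1$. From here on, a subscript $\pm$ on $D$, $\theta$ or $n$ denotes the argument $\omega\pm\Omega_m/2$. The standard quasiclassical integration over $\epsilon$ (see, e.g., Ref. [13]) gives

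$$\frac{\tau_3}{\pi U}\int d\epsilon\,\delta G_X=\frac{h-n_+hn_-}{D_++D_-}=2f\,(\sin\alpha-i\tau_1\cos\alpha),\tag{3}$$

where $\alpha=(\theta_+-\theta_-)/2$ and $f=(h_0\sin\alpha+h_1\cos\alpha)/(D_++D_-)$. Inserting this into the self-energy, we find $h_0=1-\lambda*(f\sin\alpha)$ and $h_1=-\lambda*(f\cos\alpha)$. The whole ladder therefore reduces to one scalar equation,

$$(D_++D_-)f+\int d\omega'\,\lambda(\omega-\omega')\cos(\alpha-\alpha')\,f'=\sin\alpha,\tag{4}$$

where a prime denotes the argument $\omega'$. In units of the density of states, the response is

$$\chi=1-\langle\sin\alpha,f\rangle,\tag{5}$$

and the Raman intensity is $R(\Omega)=\mathrm{Im}\,\chi$ at $\Omega_m\to-i\Omega+0$. The constant in Eq. (5) comes from states far from the Fermi surface. It is not dressed, because $\lambda$ vanishes at large frequency, and it does not affect the poles of $\chi$.

Dropping the integral in Eq. (4) gives the bubble with bare vertices. As a check, consider the total density, for which the sign of the integral is reversed. Form $w_+(\omega+\Omega_m/2)-w_-(\omega-\Omega_m/2)$ from Eq. (2), multiply by $e^{-i\alpha}$ and take the imaginary part. This shows that the solution is then $f=-\sin[(\theta_++\theta_-)/2]/\Omega_m$. It gives $\chi=0$, as charge conservation requires.

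We first apply Eq. (4) to the normal state. There $\alpha=-\pi/2$ for $|\omega|<\Omega_m/2$ and $\alpha=0$ otherwise, so $f$ is confined to this window. For $\Omega_m\gg\omega_{sf}$, Eq. (1) becomes a power law. Rescaling the window to $0<s<1$, we obtain

$$\chi=1-\zeta\,\langle1,(\zeta+d+k)^{-1}1\rangle,\qquad\zeta=\bar g^{-2}(\Omega_m/\omega_{sf})^{1/2}.\tag{6}$$

The operator $k\ge0$ has the kernel $|s-s'|^{-1/2}$ and represents the vertex corrections. The function $d(s)=\int_0^1|s-s'|^{-1/2}ds'=2(\sqrt s+\sqrt{1-s})$ represents the self-energy. Since $d+k\ge2$, Eq. (6) is analytic near $\zeta=0$. For $\omega_{sf}\ll\Omega\ll\bar g^4\omega_{sf}$ it yields

$$R(\Omega)=\frac{\kappa}{\bar g^2}\sqrt{\frac{\Omega}{2\omega_{sf}}},\qquad\kappa=\langle1,(d+k)^{-1}1\rangle.\tag{7}$$

With bare vertices, $\kappa$ would be $\kappa_0=\int ds/d=1-\ln(1+\sqrt2)/\sqrt2=0.3768$.

The inequality $2ff'\le f^2+f'^2$ gives $k\le d$, and hence $\kappa\ge\kappa_0/2$. For an upper bound we use

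$$\kappa=\max_f\big\{[\langle1,f\rangle-\langle f,df\rangle]+[\langle1,f\rangle-\langle f,kf\rangle]\big\}$$

and maximize the two brackets separately. This gives $\kappa\le(\kappa_0+\kappa_1)/4$, where $\kappa_1=\langle1,k^{-1}1\rangle$. The classical solution of $kf=1$ is $f=[s(1-s)]^{-1/4}/(\pi\sqrt2)$, so $\kappa_1=B(\tfrac34,\tfrac34)/(\pi\sqrt2)=0.3814$. Therefore $0.500\le\kappa/\kappa_0<0.504$, which is result (iii).

We next consider the superconducting state, and start from the consequences of causality. By (b), (c) and the parity of $\tilde\omega$ and $\Phi$, the functions $D$ and $\theta$ are analytic in the $z$ plane cut along $\pm i[\Delta,\infty)$. The function $D=\sqrt{w_+w_-}$ is even, and it is positive on the segment between the cuts. For $\mathrm{Re}\,z>0$ it obeys $\mathrm{Re}\,D\ge(\mathrm{Re}\,w_+\mathrm{Re}\,w_-)^{1/2}$. Let $z=\omega+iy$ with $0\le y<\Delta$, and define

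$$\rho(\omega)=2\,\mathrm{Re}\,D(z),\qquad a(\omega)=-\mathrm{Im}\,\theta(z),\qquad S=\sinh a,\qquad x=y/\Delta.$$

The functions $\rho$ and $a$ are even in $\omega$, and

$$\rho>0,\qquad\rho\ge2|\omega|.\tag{8}$$

The real part of $\pi/2-\theta$ lies between $0$ and $\pi$ in the right half plane, and it vanishes on the segment. The Poisson formula therefore gives

$$\frac\pi2-\theta(z)=\frac2\pi\int_\Delta^\infty\frac{z\,\eta(E)\,dE}{z^2+E^2},\qquad0\le\eta(E)\le\pi.\tag{9}$$

Hence $a=(2/\pi)\int_\Delta^\infty\eta\,m\,dE$, where $m(E,\omega)=y(E^2-|z|^2)/|z^2+E^2|^2$. We use four elementary facts about $m$:

- $m(E,\omega)\le m(E,0)$ for $E\ge\Delta$.
- $\int_\Delta^\infty m\,dE=\tfrac12\ln|(z+i\Delta)/(z-i\Delta)|\ge0$, which equals $\mathrm{artanh}\,x$ at $\omega=0$.
- As a function of $E>0$, $m$ changes sign only at $E=|z|$.
- For $\omega\neq0$, its positive and negative parts on $E>0$ each have area $\tfrac12\mathrm{artanh}(y/|z|)$.

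The first two facts give the first of the following bounds, and the last two give the second:

$$0\le a(0)-a(\omega)\le2\,\mathrm{artanh}\,x,\qquad|S(\omega)|\le y/|\omega|.\tag{10}$$

We can now continue Eq. (4) to real frequencies. In the strip $|\mathrm{Im}\,\Omega_m|<2\Delta$, Eq. (9) shows that $\alpha$ is bounded and is $O(1/|\omega|)$ at large $\omega$. Also, $\mathrm{Re}(D_++D_-)$ is positive and grows at least linearly in $|\omega|$. After multiplication by $(D_++D_-)^{-1/2}$ on both sides, the kernel of Eq. (4) is thus a Hilbert–Schmidt operator analytic in $\Omega_m$. For real $\Omega_m$ this kernel is nonnegative, because $\cos(\alpha-\alpha')=\cos\alpha\cos\alpha'+\sin\alpha\sin\alpha'$ and $\hat\lambda>0$. Equation (4) is then uniquely solvable, and by the analytic Fredholm theorem $\chi$ is meromorphic in the strip.

A real Raman shift $\Omega=2y<2\Delta$ corresponds to $\Omega_m=2iy$, since $\chi$ is even. At this point $\theta_-=\theta_+^*$ and $\alpha=-ia$, and the problem becomes real and symmetric:

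$$\chi(2y)=1+\langle S,L^{-1}S\rangle,\qquad L\psi=\rho\psi+\int d\omega'\,\lambda(\omega-\omega')\cosh(a-a')\,\psi'.\tag{11}$$

A bound state is a null vector of $L$ with $\int\rho\psi^2d\omega<\infty$. Since $S$ is even and $L$ preserves parity, we work with even $\psi$.

We also need the operator inequality

$$0\le\lambda\le2D(\omega),\tag{12}$$

where $D(\omega)$ is taken on the Matsubara axis. To prove the upper bound, set $b=\sin\theta(\omega)$, which is positive by (a). Insert $2ff'\le f^2b'/b+f'^2b/b'$ into $\langle f,\lambda f\rangle$ and use the gap equation $\lambda*b=2Db$.

At $y=0$ we have $a=0$, so $L=2D+\lambda$ is positive and $\chi(0)=1$. At small $y$,

$$\chi\simeq1+y^2\langle\partial_\omega\theta,(2D+\lambda)^{-1}\partial_\omega\theta\rangle.$$

By Eq. (12), the coefficient of $y^2$ lies between one half of its bare-vertex value and that value itself. Vertex corrections thus reduce the low-frequency dynamic response in the superconductor too, in line with Refs. [10,11].

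Nevertheless, they always bind a pair of quasiparticles. Consider the quadratic form

$$Q[\psi]=\langle\psi,L\psi\rangle=\int\rho\psi^2d\omega+\langle e^{a}\psi,\lambda*(e^{-a}\psi)\rangle$$

as $\delta=\Delta-y\to0$. For $|\omega|<\delta$, property (c) gives $\rho=O(\delta^{1/2})$ and $e^{-a}=|w_-/w_+|^{1/2}=O(\delta^{1/2})$. Let $g=e^{-a}/2\delta$ on this interval and $g=0$ elsewhere. Then $e^ag$ tends to a delta function, while

$$\int\rho g^2d\omega=O(\delta^{1/2}),\qquad\int e^{-a}g\,d\omega=O(\delta).$$

Take any fixed, even, continuous, nonzero $\psi_0\ge0$ supported in $\Delta\le|\omega|\le2\Delta$. For any constant $M$,

$$\lim_{\delta\to0}Q[\psi_0-Mg]=\Big\{Q[\psi_0]-M\int\lambda(\omega)\,e^{-a}\psi_0\,d\omega\Big\}_{y=\Delta}.\tag{13}$$

There is no term in $M^2$, because the particle-hole attraction and the particle-particle repulsion cancel exactly for two quasiparticles at the gap edge. The remaining integral is positive, so Eq. (13) is negative for large $M$.

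Thus $L$ is positive at $y=0$ and has a negative direction at some $y<\Delta$. The operator $\rho^{-1/2}L\rho^{-1/2}$ is the identity plus a compact operator that depends continuously on $y$. There is therefore a first value $y_r<\Delta$ at which $L$ has a null vector, and $L>0$ for $y<y_r$. This is the bound state, with $\Omega_{res}=2y_r<2\Delta$.

To show that the state cannot be deep, we need the bound

$$\rho(\omega)\ge2\sqrt{1-x^2}\,D(\omega).\tag{14}$$

Since $D$ is even, it is an analytic function of $\sigma=\sqrt{z^2+\Delta^2}$ for $\mathrm{Re}\,\sigma>0$. Its real part is positive there, and it is real for real $\sigma$. By the Nevanlinna representation,

$$D=c\,\sigma+\int d\mu(q)\,\frac{\sigma}{\sigma^2+q^2},\qquad c\ge0,\quad d\mu\ge0.$$

Each term under the integral obeys $\mathrm{Re}[\sigma/(\sigma^2+q^2)]\ge\mathrm{Re}\,\sigma/(|\sigma|^2+q^2)$. Comparing term by term with the value at $\sigma_0=\sqrt{\omega^2+\Delta^2}$, we get

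$$\frac{\mathrm{Re}\,D(z)}{D(\omega)}\ge\min\Big(\frac{\mathrm{Re}\,\sigma}{\sigma_0},\ \frac{\sigma_0\,\mathrm{Re}\,\sigma}{|\sigma|^2}\Big).$$

Put $v=\mathrm{Re}\,\sigma^2=\sigma_0^2-y^2$. Then $\mathrm{Re}\,\sigma\ge\sqrt v$ and $1-x^2\le v/\sigma_0^2\le1$. Moreover $v^2\ge4\omega^2(\Delta^2-y^2)$, so $|\sigma|^4=v^2+4\omega^2y^2\le v^2/(1-x^2)$. Both entries of the minimum are therefore at least $\sqrt{1-x^2}$, which proves Eq. (14).

Now let $\tilde a=a-a(0)+\mathrm{artanh}\,x$. By Eq. (10), $\sinh^2\tilde a\le x^2/(1-x^2)$. In Eq. (11) we write

$$\cosh(a-a')=\cosh\tilde a\cosh\tilde a'-\sinh\tilde a\sinh\tilde a'.$$

The first term contributes a nonnegative amount to $Q$, and the second is bounded by Eq. (12). With Eq. (14) we find

$$Q[\psi]\ge2\Big(\sqrt{1-x^2}-\frac{x^2}{1-x^2}\Big)\int D(\omega)\,\psi^2d\omega.\tag{15}$$

The bracket decreases with $x$, and at $x=0.655$ its two terms are $0.7556$ and $0.7514$. Hence $L$ is invertible for $\Omega\le1.31\Delta$. This completes the proof of (i).

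The lower bound survives spin scattering within each region. If that scattering has the kernel $r\lambda$ with $0\le r<1$, then $(1+r)\lambda$ enters $\tilde\omega$ and $h_1$, while $(1-r)\lambda$ enters $\Phi$ and $h_0$. The new $L$ is Eq. (11) with $\lambda\to(1-r)\lambda$, plus the nonnegative operator $2r\cosh a\,\lambda\cosh a$. Equation (15) is unchanged.

It remains to show that light couples to the bound state. Let $\psi$ be a null vector at $y_r$. For $y<y_r$, the Cauchy–Schwarz inequality gives $\chi-1\ge\langle S,\psi\rangle^2/Q[\psi]$, and $Q[\psi]\to0$ as $y\to y_r$. Since $\chi$ is meromorphic, it has a pole at $\Omega_{res}$ whenever $\langle S,\psi\rangle\ne0$.

Suppose instead that $\langle S,\psi\rangle=0$. The Fourier transform of $S\psi$ is then $J(t)=\int S\psi\,(\cos\omega t-1)\,d\omega$. Using Eqs. (8) and (10) and $\int_0^\infty u^{-3}\sin^4u\,du=\ln2$, we obtain

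$$J(t)^2\le\int\frac{S^2}{\rho}(1-\cos\omega t)^2d\omega\int\rho\psi^2d\omega\le y^2t^2\ln2\int\rho\psi^2d\omega.\tag{16}$$

In fact $J(t)=o(t)$ as $t\to0$. Any bounded range of $\omega$ contributes $O(t^2)$, and the rest obeys Eq. (16) with an arbitrarily small tail of $\int\rho\psi^2$. We now derive a contradiction in two cases.

The first case is a gapped spin spectrum with

$$\Delta^2\,|\lambda''(0)|\ln2\le1.\tag{17}$$

For a single resonance, $\lambda=\lambda_0\Omega_s^2/(\Omega_s^2+\nu^2)$, this holds when $\lambda_0\le0.72\,(\Omega_s/\Delta)^2$. Equation (16) gives

$$\langle S\psi,\lambda*(S\psi)\rangle=\int\frac{dt}{2\pi}\,\hat\lambda J^2<\int\rho\psi^2d\omega.$$

Since $Q[\psi]\ge\int\rho\psi^2d\omega-\langle S\psi,\lambda*(S\psi)\rangle$, this contradicts $Q[\psi]=0$.

The second case is a relaxational spectrum at any coupling. By this we mean

$$\lambda(\nu)=\int_0^\infty e^{-s|\nu|}\,dP(s),\qquad dP\ge0.\tag{18}$$

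Equation (1) has this form for all $\bar g$ and $\omega_{sf}$, with $dP\propto s^{-1/2}e^{-s\omega_{sf}}ds$. Define $F_1=\lambda*(e^a\psi)$ and $F_2=-\lambda*(e^{-a}\psi)$. The equation $L\psi=0$ reads $2\rho\psi=e^aF_2-e^{-a}F_1$, and it is equivalent to

$$F_1=W\,\frac{e^{2a}F_2}{2\rho},\qquad F_2=W\,\frac{e^{-2a}F_1}{2\rho},\qquad W=\Big(\lambda^{-1}+\frac1{2\rho}\Big)^{-1}.\tag{19}$$

The operator $W$ maps nonnegative functions to nonnegative functions. To see this, note that $\hat\lambda(t)=\int2s\,dP(s)/(s^2+t^2)$ is a Stieltjes function of $t^2$. The reciprocal of a nonzero Stieltjes function is a Bernstein function, and for any Bernstein function $\phi$ and $u>0$, $e^{-u\phi}$ is the Laplace transform of a positive measure [14]. So $e^{-u/\hat\lambda(t)}$ is a positive mixture of Gaussians in $t$, and $e^{-u\lambda^{-1}}$ is a convolution with a positive measure. By the Trotter formula, $e^{-u(\lambda^{-1}+1/2\rho)}$ preserves positivity, and so does its integral over $u$, which is $W$.

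We now use a Perron–Frobenius argument. Let $T=(2\rho)^{-1/2}\lambda\,(2\rho)^{-1/2}$, and consider the compact, positivity-preserving operator

$$A=e^a(2\rho)^{-1/2}\,W\,(2\rho)^{-1/2}e^{-a}=e^a\,T(1+T)^{-1}e^{-a}.$$

For $p_1=e^{-a}F_1/\sqrt{2\rho}$ and $p_2=e^aF_2/\sqrt{2\rho}$, Eq. (19) becomes $p_2=Ap_1$ and $p_1=A^Tp_2$. Thus $L$ has a null vector exactly when $1$ is a singular value of $A$. At $y=0$ we have $\|A\|<1$. The norm is continuous in $y$ and cannot reach $1$ before $y_r$, so $\|A\|=1$ at $y_r$.

Replacing $p_1$ and $p_2$ by their moduli cannot decrease $\langle p_2,Ap_1\rangle$. The top singular vectors may therefore be taken nonnegative. For the corresponding $\psi$, the function

$$F_1+F_2=2\lambda*(S\psi)$$

is nonnegative and not identically zero. Its Fourier transform is $2\hat\lambda(t)J(t)$. Equation (18) gives $\hat\lambda(t)\le\lambda(0)/|t|$, so if $\langle S,\psi\rangle=0$ this transform tends to zero as $t\to0$. Then $\int(F_1+F_2)e^{-\beta\omega^2}d\omega\to0$ as $\beta\to0$, which is impossible for such a function. This proves (ii).

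The weak-coupling limit illustrates the role of the mixed diagram. To logarithmic accuracy, $\lambda(\nu)$ may be replaced by a constant $\lambda_0\ll1$ with a cutoff. Equation (19) then reduces to $(2+\lambda_0I_0)^2=\lambda_0^2I_+I_-$, where $I_0=\int d\omega/\rho$ and $I_\pm=\int e^{\pm2a}d\omega/\rho$. The gap equation gives $\lambda_0I_0\simeq\lambda_0I_-\simeq1$, and near the edge $I_+\simeq I_0+\pi\sqrt{2\Delta/\delta}$. The binding energy is therefore $2\Delta-\Omega_{res}\simeq\pi^2\lambda_0^2\Delta/16$. If $h_1$ is omitted, the condition becomes $\lambda_0\int S^2d\omega/\rho=1$, and the binding energy is four times larger.

In summary, the state proposed in Ref. [3] exists at every coupling once retardation and channel mixing are fully included. Its frequency, however, cannot fall below 65% of the pair-breaking threshold, so the softening found with a large constant $\Gamma_d$ [5] is an artifact of that approximation. Within the model, a bound state at 75 meV requires a gap edge between 37 and 58 meV. The vertex corrections that bind the state also reduce the low-frequency response, and they halve the $\sqrt\Omega$ continuum. The enhancement found in Ref. [3] and the suppression found in Refs. [10,11] are thus compatible.

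Several issues remain open. Our results concern the Eliashberg theory of the antinodal regions. Nodal quasiparticles and gap anisotropy will broaden the line and may hide a shallow state, and the existence proof assumes that scattering connects only $X$ to $Y$. We do not claim that the constant $1.31$ is optimal. Finally, for spin spectra that satisfy neither Eq. (17) nor Eq. (18), such as a soft, strongly coupled resonance, result (i) still holds, but we have not excluded an accidental zero of the Raman matrix element $\langle S,\psi\rangle$.

---

[1] T. P. Devereaux and R. Hackl, Rev. Mod. Phys. **79**, 175 (2007).

[2] G. Blumberg, M. Kang, M. V. Klein, K. Kadowaki, and C. Kendziora, Science **278**, 1427 (1997).

[3] A. V. Chubukov, D. K. Morr, and G. Blumberg, Solid State Commun. **112**, 183 (1999); cond-mat/9908410.

[4] A. V. Chubukov, T. P. Devereaux, and M. V. Klein, Phys. Rev. B **73**, 094512 (2006).

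[5] A. V. Chubukov and M. R. Norman, arXiv:0802.4241.

[6] A. Bardasis and J. R. Schrieffer, Phys. Rev. **121**, 1050 (1961).

[7] H. Monien and A. Zawadowski, Phys. Rev. B **41**, 8798 (1990).

[8] S. Maiti, A. V. Chubukov, and P. J. Hirschfeld, Phys. Rev. B **96**, 014503 (2017).

[9] T. Cea and L. Benfatto, Phys. Rev. B **94**, 064512 (2016).

[10] T. Dahm, D. Manske, and L. Tewordt, Phys. Rev. B **59**, 14740 (1999).

[11] T. P. Devereaux and A. P. Kampf, Phys. Rev. B **59**, 6411 (1999).

[12] Ar. Abanov, A. V. Chubukov, and J. Schmalian, Adv. Phys. **52**, 119 (2003).

[13] M. Dzero and E. A. Yuzbashyan, arXiv:2610.10826.

[14] R. L. Schilling, R. Song, and Z. Vondraček, *Bernstein Functions*, 2nd ed. (de Gruyter, Berlin, 2012), Theorems 5.2 and 7.3.
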